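\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dth}{\Delta_\theta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\wg}{\mathrm{g}}
\newcommand{\pp}{\partial}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf Lapse-Wick-rotated heat semigroups and Taylor's formula}\\[4mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
Banerjee and Niedermaier have shown that a phase rotation of the lapse on a foliated manifold leads to analytic semigroups with smooth kernels, that the kernels have a Seeley-DeWitt expansion on the diagonal, and that a Schr\"odinger group emerges in the Lorentzian limit. A short proof of this result is given under the original hypotheses. The expansion is obtained by applying Taylor's formula to one scalar function, built from the semigroup and a Gaussian in a single chart. No Synge function, transport equation, or global parametrix is needed, and the coefficients come out in closed form. The Lorentzian limit follows from Duhamel's formula and holds strongly, uniformly on bounded time intervals.
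\end{quote}

\tableofcontents

\section{Introduction}

Consider a smooth manifold $M\simeq\R\times\Sigma$ of dimension $n=d+1$, without boundary, which carries a Riemannian and a Lorentzian metric with common lapse $N>0$, shift $N^a$, and spatial metric $\wg_{ab}$,
\begin{equation}\label{adm}
g^\pm=\pm N^2dt^2+\wg_{ab}(dx^a+N^adt)(dx^b+N^bdt)\,.
\end{equation}
Given a smooth bounded potential $V\geq0$, put $\cD_\pm=-\nabla_\pm^2+V$ and
\begin{equation}\label{op}
\dth=-\sin\theta\,\cD_+-i\cos\theta\,\cD_-\,,\qquad 0<\theta<\pi\,.
\end{equation}
Up to a phase, this is the Laplacian with potential of the complex metric $g^\theta$ obtained from $g^-$ by replacing $N$ with $e^{-i\theta}N$. The geometry of this rotation is discussed in \cite{BN2}.

The main result of Banerjee and Niedermaier \cite{BN} has the following parts (Theorems 2.2, 3.1, 3.2, 4.1, and 5.1 there). We write $\tth=\min\{\theta,\pi-\theta\}$.
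\begin{itemize}
\item[(a)] On a domain in $H^1_0(M)$, the operator $\dth$ generates an analytic contraction semigroup $e^{\zeta\dth}$, $|\Arg\zeta|<\tth$, and its adjoint is $\Delta_{\pi-\theta}$.
\item[(b)] The semigroup is smoothing and has a jointly smooth kernel $K^\theta_\zeta(y,y')$.
\item[(c)] As $\zeta\to0$, the diagonal $K_\zeta^\theta(y,y)$ has an asymptotic expansion, with the Seeley-DeWitt coefficients of $g^\theta$ as its coefficients.
\item[(d)] If $\cD_-$ is essentially self-adjoint on $C_c^\infty(M)$, then $e^{s\dth}$ tends to $e^{-is\overline{\cD}_-}$ in the weak-star topology as $\theta\to0^+$.
\end{itemize}
We prove all four parts, without using any result of \cite{BN}. For (a) and (b) we give compact versions of the familiar arguments by sectorial forms \cite{Kato} and by Riesz representation of point evaluations \cite{Grig}, on which \cite{BN} also relies. The substantial simplifications concern (c) and (d).

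The proof of (c) in \cite{BN} constructs an approximate complex Synge function, solves transport equations to high order, glues local parametrices with a partition of unity, and compares the outcome with the true kernel. We replace these steps by one computation. Let $G_\zeta$ be the Gaussian of $\dth$ with coefficients frozen at $y$, and let $\chi$ be a cutoff. The function
\begin{equation}\label{idea}
f(s)=\big(e^{s\zeta\dth}\chi G_{(1-s)\zeta}\big)(y)\,,\qquad 0\le s<1\,,
\end{equation}
tends to $K^\theta_\zeta(y,y)$ as $s\to1$, and its derivatives at $s=0$ are explicit. Up to a loss independent of $p$, its $p$-th derivative blows up at most like $(1-s)^{-3p/4}$. The factor $(1-s)^{p-1}$ in the Taylor remainder absorbs this singularity, and the expansion follows.

The algebra behind (\ref{idea}) has a history. The operators $X_k$ that appear in the derivatives of $f$ were introduced by Polterovich \cite{Pol1} to simplify the resolvent expansion of Agmon and Kannai \cite{AK} for self-adjoint operators. The order count in Lemma \ref{weight} is a form of the one used in these works, and our formula for the coefficients extends the Riemannian formula of \cite{Pol2}. Closest to our argument is the work of Hitrik and Polterovich \cite{HP} on Schr\"odinger operators in $\R^n$. They derive the analogue of (\ref{main}) below from the known existence of the heat expansion, and they relate it to Kantorovitz's non-commutative Taylor formula \cite{Kan}; a more direct treatment of the same operators is in \cite{HP2}. Our contribution is to estimate the Taylor remainder itself, with a delta function as initial datum. The only global input to this estimate is $L^2$ contractivity, so it proves the existence of the expansion for complex metrics and with no condition at infinity.

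For (d), the proof in \cite{BN} extracts subnets by compactness and identifies their limits through a uniqueness theorem. We use instead the principle of the Trotter-Kato theorem \cite[Section III.4]{EN}, which in this case reduces to one application of Duhamel's formula.

Sections \ref{sec2} to \ref{sec5} treat (a) to (d) in turn. Appendix \ref{app} supplies the interior regularity used in Section \ref{sec3}.

\section{The semigroup generated by $\dth$}\label{sec2}

\subsection{Background: forms and generators}

Inner products are antilinear in the first argument, and $\Sigma_\delta=\{\zeta\neq0:|\Arg\zeta|<\delta\}$. We quote two textbook results.

{\bf Lax-Milgram lemma} \cite[Ch.~6]{Lax}{\bf .} {\it Let $b$ be a bounded sesquilinear form on a Hilbert space with $\re b(u,u)\ge c\|u\|^2$, $c>0$. Every bounded antilinear functional is then of the form $b(\cdot,u)$ for exactly one $u$.}

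{\bf Generation theorem} \cite[Section II.4.a]{EN}{\bf .} {\it Let $A$ be densely defined and $0<\alpha\le\pi/2$. Suppose that for each $\delta<\alpha$ the resolvent exists on $\Sigma_{\pi/2+\delta}$ and obeys $\|(\lambda-A)^{-1}\|\le C_\delta/|\lambda|$ there. Then $A$ generates a unique semigroup $e^{\zeta A}$ that is norm holomorphic on $\Sigma_\alpha$, and is bounded and strongly continuous at $0$ on each $\Sigma_\delta$, $\delta<\alpha$. It commutes with $A$, maps into every $D(A^k)$, and satisfies $\pp_\zeta^ke^{\zeta A}=A^ke^{\zeta A}$.}

By Cauchy's inequalities, such a semigroup obeys
\begin{equation}\label{cauchy}
\|(1-A)^ke^{\zeta A}\|\le C_{k,\delta}\,(1+|\zeta|^{-k})\,,\qquad \zeta\in\Sigma_\delta\,,\ \delta<\alpha\,.
\end{equation}
We also use the product rule $\frac{d}{ds}e^{s\zeta A}v(s)=e^{s\zeta A}(\zeta Av+v')$, $s\geq 0$, for paths $v$ that are $C^1$ in the graph norm of $A$.

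\subsection{Sectoriality}

{\bf Standing assumptions.} The data $M,g^\pm,V$ are smooth and as in the introduction. Neither compactness nor completeness is assumed. The two metrics have the same volume form $d\mu=|g|^{1/2}d^ny$, and $\|\cdot\|$ is the norm of $L^2(M)=L^2(M,d\mu)$. The space $H_0^1(M)$ is the closure of $C_c^\infty(M)$ in the Sobolev norm $(\|u\|^2+\|\nabla u\|^2)^{1/2}$ of $g^+$. We let $\dth$ act distributionally on
\[
D(\dth)=\{u\in H_0^1(M):\dth u\in L^2(M)\}\,.
\]
This domain contains $C_c^\infty(M)$ and is therefore dense.

Introduce the phase $\omega=ie^{-i\theta}=\sin\theta+i\cos\theta$, for which $|\Arg\omega|=\pi/2-\tth$, and the unit normal $e_0=N^{-1}(\pp_t-N^a\pp_a)$. The inverse metrics are $\pm e_0\otimes e_0+\wg^{ab}\pp_a\otimes\pp_b$. Hence the coefficient tensor of $\dth$ is
\begin{equation}\label{h}
h:=\sin\theta\,(g^+)^{-1}+i\cos\theta\,(g^-)^{-1}
=\omega^*e_0\otimes e_0+\omega\,\wg^{ab}\pp_a\otimes\pp_b=\omega\,(g^\theta)^{-1}\,.
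\end{equation}
Since $\det g^\theta=\omega^2|g|$, we have $\dth=\omega(\nabla_\theta^2-V)$, where $\nabla_\theta^2$ is the Laplacian of $g^\theta$.

\begin{theorem}\label{gen}
The resolvent set of $\dth$ contains $\Sigma_{\pi/2+\tth}$, and $\dth$ generates a unique analytic semigroup on $\Sigma_{\tth}$. For all $\zeta\in\Sigma_{\tth}$,
\[
\|e^{\zeta\dth}\|\le1\,,\qquad (e^{\zeta\dth})^*=e^{\zeta^*\Delta_{\pi-\theta}}\,.
\]
Moreover $\dth^*=\Delta_{\pi-\theta}$, with equality of domains.
\end{theorem}

{\it Proof.} The form
\[
\cE_\theta(w,u)=\omega^*\!\int\! d\mu\,(e_0w)^*e_0u+\omega\!\int\! d\mu\,\big(\wg^{ab}\pp_aw^*\pp_bu+Vw^*u\big)
\]
is bounded on $H^1_0(M)$. For $u\in H_0^1(M)$ and $f\in L^2(M)$, density of the test functions shows that $(\lambda-\dth)u=f$ is equivalent to
\begin{equation}\label{weak}
\lambda\ip{w}{u}+\cE_\theta(w,u)=\ip{w}{f}\qquad\text{for all }w\in H_0^1(M)\,.
\end{equation}
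Both integrals in $\cE_\theta(u,u)$ are non-negative, and their sum is at least $\|\nabla u\|^2$. Therefore
\begin{equation}\label{coer}
\re\big(e^{i\phi}\cE_\theta(u,u)\big)\ge\sin(\tth-|\phi|)\,\|\nabla u\|^2\,,\qquad|\phi|<\tth\,.
\end{equation}
Suppose $\re(e^{i\phi}\lambda)>0$ for such a $\phi$. After multiplication by $e^{i\phi}$, the Lax-Milgram lemma solves (\ref{weak}) uniquely, and the choice $w=u$ gives
\begin{equation}\label{res}
\|(\lambda-\dth)^{-1}\|\le1/\re(e^{i\phi}\lambda)\,.
\end{equation}
If $0<\delta<\delta'<\tth$ and $\lambda\in\Sigma_{\pi/2+\delta}$, some $|\phi|\le\delta'$ achieves $\re(e^{i\phi}\lambda)\ge|\lambda|\sin(\delta'-\delta)$. So the generation theorem applies. For $u(s)=e^{s\zeta\dth}\psi$ and $s>0$, (\ref{coer}) gives $\frac{d}{ds}\|u\|^2=-2\re(\zeta\cE_\theta(u,u))\le0$, which is contractivity.

Replacing $\theta$ by $\pi-\theta$ conjugates $\omega$, so $\cE_{\pi-\theta}(u,w)^*=\cE_\theta(w,u)$. Thus $\ip{\Delta_{\pi-\theta}w}{u}=\ip{w}{\dth u}$ on the respective domains. It follows that the bounded operators $(1-\dth)^{-1}$ and $(1-\Delta_{\pi-\theta})^{-1}$ are adjoint to each other, whence $\dth^*=\Delta_{\pi-\theta}$. Finally, $\ip{e^{(1-s)\zeta^*\Delta_{\pi-\theta}}\varphi}{e^{s\zeta\dth}\psi}$ has derivative zero on $(0,1)$. Comparing $s=0$ with $s=1$ identifies the adjoint semigroup. \qed

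\section{Smoothing and the kernel}\label{sec3}

Throughout, $\Omega$ is a relatively compact open subset of a chart, and $B=1-\dth$.

\begin{theorem}\label{ker}
Let $0<\delta<\tth$ and $m\geq0$, and let $\sigma_m$ be the least integer exceeding $m/2+n/4$.
\begin{itemize}
\item[\rm(i)] For $\psi\in L^2(M)$, the function $(e^{\zeta\dth}\psi)(y)$ is smooth on $\Sigma_{\tth}\times M$, holomorphic in $\zeta$, and annihilated by $\pp_\zeta-\dth$. It has initial value $\psi$ in $L^2(M)$, and
\begin{equation}\label{cm}
\|e^{\zeta\dth}\psi\|_{C^m(\Omega)}\le C\,(1+|\zeta|^{-\sigma_m})\,\|\psi\|\,,\qquad\zeta\in\Sigma_\delta\,,
\end{equation}
with $C$ independent of $\psi$ and $\zeta$. If $\psi\in C_c^\infty(M)$, then $e^{\zeta\dth}\psi\to\psi$ in $C^m(\Omega)$ as $\zeta\to0$ in $\Sigma_\delta$.
\item[\rm(ii)] For each $\zeta\in\Sigma_{\tth}$ there is a unique continuous kernel such that
\begin{equation}\label{rep}
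(e^{\zeta\dth}\psi)(y)=\int\! d\mu(y')\,K^\theta_\zeta(y,y')\,\psi(y')\,,\qquad\psi\in L^2(M)\,,\ y\in M\,.
\end{equation}
It is smooth on $\Sigma_{\tth}\times M\times M$ and holomorphic in $\zeta$. It satisfies $(\pp_\zeta-\Delta_{\theta,y})K^\theta_\zeta=0$, $K^\theta_\zeta(y,y')^*=K^{\pi-\theta}_{\zeta^*}(y',y)$, and
\[
K^\theta_{\zeta_1+\zeta_2}(y,y')=\int\! d\mu(y'')\,K^\theta_{\zeta_1}(y,y'')\,K^\theta_{\zeta_2}(y'',y')\,.
\]
\end{itemize}
\end{theorem}

Both parts are read off from the following lemma, which is proved afterwards.

\begin{lemma}\label{riesz}
If $\sigma$ is an integer with $2\sigma>m+n/2$, then $D(\dth^\sigma)\subset C^m(M)$ and
\begin{equation}\label{sob}
\|u\|_{C^m(\Omega)}\le C\,\|B^\sigma u\|\,.
\end{equation}
In particular there are vectors $\rho_y\in L^2(M)$, depending on $\sigma$, such that
\begin{equation}\label{eval}
u(y)=\ip{\rho_y}{B^\sigma u}\,,\qquad u\in D(\dth^\sigma)\,.
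\end{equation}
If $2\sigma>m+1+n/2$, the map $y\mapsto\rho_y$ is $C^m$ in norm.
\end{lemma}

{\it Proof of Theorem \ref{ker}.} (i) We have $(e^{\zeta\dth}\psi)(y)=\ip{\rho_y}{B^\sigma e^{\zeta\dth}\psi}$ for every large $\sigma$. The right hand vector is holomorphic in $\zeta$, so joint smoothness and the differential equation follow. The bound (\ref{cm}) is (\ref{sob}) combined with (\ref{cauchy}). For a test function $\psi$, apply (\ref{sob}) to $e^{\zeta\dth}\psi-\psi$ and use $(e^{\zeta\dth}-1)B^\sigma\psi\to0$.

(ii) Let $\rho'_y$ be the vectors of Lemma \ref{riesz} for $B^*=1-\Delta_{\pi-\theta}$. With the bounded operator $S_\zeta=B^{2\sigma}e^{\zeta\dth}$, define
\begin{equation}\label{kdef}
K^\theta_\zeta(y,y')=\ip{\rho_y}{S_\zeta\,\rho'_{y'}}\,.
\end{equation}
This is holomorphic in $\zeta$ and jointly $C^m$ once $2\sigma>m+1+n/2$. By (\ref{eval}) for $B^*$, the function $K^\theta_\zeta(y,\cdot)^*$ is the $L^2$ function $(B^*)^{-\sigma}S_\zeta^*\rho_y$. Its inner product with $\psi$ equals $\ip{\rho_y}{B^\sigma e^{\zeta\dth}\psi}$, which proves (\ref{rep}).

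A continuous kernel is determined by the action of its operator on test functions. This gives uniqueness, and with Theorem \ref{gen} also the conjugation rule. It further shows that (\ref{kdef}) is the same function for all large $\sigma$, and hence smooth. Finally, (\ref{eval}) gives $K^\theta_\zeta(\cdot,y')=B^\sigma e^{\zeta\dth}\rho'_{y'}$, so that
\[
K^\theta_{\zeta_1+\zeta_2}(\cdot,y')=e^{\zeta_1\dth}K^\theta_{\zeta_2}(\cdot,y')\,.
\]
By (\ref{rep}) this is the composition law, and by (i) it implies the heat equation. \qed

{\it Proof of Lemma \ref{riesz}.} Interior regularity (Lemma \ref{reg}) gives $D(\dth^\sigma)\subset H^{2\sigma}_{\rm loc}$, and Sobolev embedding gives $H^{2\sigma}_{\rm loc}\subset C^m(M)$. The map $B^{-\sigma}:L^2(M)\to C^m(M)$ has closed graph, since it is bounded into $L^2(M)$. It is therefore continuous, which is (\ref{sob}). The Riesz theorem then yields (\ref{eval}).

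Now let $2\sigma>m+1+n/2$. In a chart, let $\rho^\alpha_y$ represent the functional $\psi\mapsto\pp^\alpha(B^{-\sigma}\psi)(y)$. The functions $B^{-\sigma}\psi$ with $\|\psi\|\le1$ are bounded in $C^{m+1}(\Omega)$. Applying Taylor's theorem to them and taking the supremum over $\psi$, we find locally uniformly in $y$
\begin{align*}
\|\rho^\alpha_{y+\eta}-\rho^\alpha_y\|&\le C|\eta|\,,&&|\alpha|\le m\,,\\
\Big\|\rho^\alpha_{y+\eta}-\rho^\alpha_y-\sum\nolimits_{|\beta|=1}\eta^\beta\rho_y^{\alpha+\beta}\Big\|&\le C|\eta|^2\,,&&|\alpha|<m\,.
\end{align*}
Thus the $\rho^\alpha_y$, $|\alpha|\le m$, are continuous and are the norm derivatives of $\rho_y$. \qed

\section{Expansion of the kernel on the diagonal}\label{sec4}

Fix $y\in M$ and any chart $z\in U\subset\R^n$ in which $y$ is the origin. Put
\[
Q(z)=g^\theta_{\mu\nu}(0)\,z^\mu z^\nu\,,\qquad P=\nabla_\theta^2-V\,,\qquad
\gamma(\zeta)=\frac{(-ie^{i\theta})^{\frac{d-1}{2}}}{(4\pi\zeta)^{\frac{d+1}{2}}}\,,
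\]
with principal branches. Note that $-ie^{i\theta}=\omega^{-1}$.

\begin{theorem}\label{asym}
For every $J\ge0$ and $0<\delta<\tth$,
\begin{equation}\label{expn}
K^\theta_\zeta(y,y)=\gamma(\zeta)\Big[\sum_{j=0}^JA^\theta_j(y)\,(ie^{-i\theta}\zeta)^j+O(|\zeta|^{J+1})\Big]
\end{equation}
as $\zeta\to0$ in $\Sigma_\delta$. The $A^\theta_j$ are the standard heat kernel coefficients evaluated on $g^\theta$ and $V$. Explicitly,
\begin{equation}\label{coef}
A_j^\theta(y)=\sum_{l=0}^{3j}\binom{3j+n/2}{3j-l}\frac{(-1)^l}{4^l\,l!\,(j+l)!}\,\big(P^{j+l}Q^l\big)(0)\,.
\end{equation}
\end{theorem}

In the rest of this section $\zeta\in\Sigma_\delta$ and $|\zeta|\le1$, and constants do not depend on $\zeta$.

\subsection{The frozen Gaussian}

In the chart write $\dth=h^{\mu\nu}\pp_\mu\pp_\nu+b^\mu\pp_\mu-\omega V$, and set
\[
L=h^{\mu\nu}(0)\,\pp_\mu\pp_\nu\,,\qquad G_\zeta(z)=\gamma(\zeta)\exp\Big(\!-\frac{Q(z)}{4\omega\zeta}\Big)\,.
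\]
After a real linear change of $z$, the coordinate frame at the origin is orthonormal for $g^+$ and begins with $e_0$. By (\ref{h}), $L$ then becomes $\omega^*\pp_0^2+\omega\sum_a\pp_a^2$, and $G_\zeta$ becomes the product of $n$ one-dimensional heat kernels at the complex times $\omega^*\zeta,\omega\zeta,\dots,\omega\zeta$. The arguments of these times are at most $\pi/2-(\tth-\delta)$ in modulus. Hence, in the original chart and with some $c>0$,
\begin{equation}\label{gauss}
\begin{gathered}
\pp_\zeta G_\zeta=LG_\zeta\,,\qquad |g(0)|^{1/2}\!\int_{\R^n}\!d^nz\,G_\zeta=1\,,\\
|\pp^\alpha G_\zeta(z)|\le C_\alpha\,|\zeta|^{-(n+|\alpha|)/2}\,e^{-c|z|^2/|\zeta|}\,.
\end{gathered}
\end{equation}
Choose $\chi\in C_c^\infty(U)$ equal to $1$ near the origin, and define differential operators by
\begin{equation}\label{X}
X_0=\chi\,,\qquad X_{k+1}=\dth X_k-X_kL\,.
\end{equation}
Their coefficients are supported in $\operatorname{supp}\chi$, so $X_kG_\zeta\in C_c^\infty(M)$. The following lemma is the only estimate we need.

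\begin{lemma}\label{weight}
The coefficient of $\pp^\alpha$ in $X_k$ vanishes at the origin if $|\alpha|>3k/2$. For all integers $k,\sigma\geq0$,
\begin{equation}\label{est}
\|B^\sigma X_kG_\zeta\|\le C_{k,\sigma}\,|\zeta|^{-3k/4-\sigma-n/2}\,.
\end{equation}
\end{lemma}

{\it Proof.} Say that a differential operator $X=\sum c_\alpha\pp^\alpha$, with $c_\alpha\in C_c^\infty(U)$, has {\it weight} $\le w$ if each $c_\alpha$ vanishes at the origin to order at least $2|\alpha|-w$. Thus a factor $\pp$ counts $+2$ and a factor $z$ counts $-1$. Differentiating a coefficient raises the weight by at most $1$. Since $L$ has constant coefficients,
\[
\dth\circ c\,\pp^\alpha-c\,\pp^\alpha\circ L
=c\,\big(h^{\mu\nu}-h^{\mu\nu}(0)\big)\pp_\mu\pp_\nu\pp^\alpha
+\big(2h^{\mu\nu}\pp_\nu c+b^\mu c\big)\pp_\mu\pp^\alpha+(\dth c)\,\pp^\alpha\,.
\]
The three terms raise the weight by at most $4-1$, $2+1$, and $2$, respectively. So $X_k$ has weight $\le3k$, which gives the first claim. Without the subtraction, the same identity shows that composing with $B$ raises the weight by at most $4$. Hence $B^\sigma X_k$ has weight $\le w:=3k+4\sigma$.

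Each coefficient of $B^\sigma X_k$ therefore obeys $|c_\alpha(z)|\le C|z|^r$, where $r=\max\{0,2|\alpha|-w\}\ge|\alpha|-w/2$. By (\ref{gauss}),
\[
|c_\alpha\pp^\alpha G_\zeta|\le C\,|\zeta|^{(r-|\alpha|-n)/2}\le C\,|\zeta|^{-w/4-n/2}\,.
\]
As the support lies in a fixed compact set, (\ref{est}) follows. \qed

\subsection{Taylor's formula and the coefficients}

{\it Proof of Theorem \ref{asym}.} Fix an integer $\sigma>n/4$. For $0\le s<1$ let
\[
f_k(s)=\big(e^{s\zeta\dth}X_kG_{(1-s)\zeta}\big)(y)=\ip{\rho_y}{e^{s\zeta\dth}B^\sigma X_kG_{(1-s)\zeta}}\,,
\]
using (\ref{eval}). The path $s\mapsto B^\sigma X_kG_{(1-s)\zeta}$ is smooth in $C_c^\infty(M)$ and has fixed support, so the product rule applies. With (\ref{gauss}) and (\ref{X}) it gives the first of the relations
\begin{equation}\label{fk}
f_k'=\zeta f_{k+1}\,,\qquad |f_k(s)|\le C_k\,\big((1-s)|\zeta|\big)^{-3k/4-\sigma-n/2}\,.
\end{equation}
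The second follows from contractivity and (\ref{est}). Taylor's formula for $f_0$ reads
\[
f_0(s)=\sum_{k<p}\frac{(s\zeta)^k}{k!}\,(X_kG_\zeta)(0)+\zeta^p\!\int_0^s\!ds'\,\frac{(s-s')^{p-1}}{(p-1)!}\,f_p(s')\,.
\]
Since $s-s'\le1-s'$, the remainder is bounded, uniformly in $s<1$, by
\[
C\,|\zeta|^{p/4-\sigma-n/2}\int_0^1\!ds'\,(1-s')^{p/4-\sigma-n/2-1}\,.
\]
The integral is finite for $p>4\sigma+2n$. On the other hand, (\ref{rep}) gives
\[
f_0(s)=\int\! d^nz\,|g(z)|^{1/2}\,K^\theta_{s\zeta}(y,z)\,\chi(z)\,G_{(1-s)\zeta}(z)\;\longrightarrow\;K^\theta_\zeta(y,y)\qquad(s\to1)\,,
\]
because $K^\theta$ is jointly continuous and $|g(0)|^{1/2}G_{(1-s)\zeta}$ is an approximate identity by (\ref{gauss}). We conclude that, for all $p>4\sigma+2n$,
\begin{equation}\label{main}
K^\theta_\zeta(y,y)=\sum_{k<p}\frac{\zeta^k}{k!}\,(X_kG_\zeta)(0)+O\big(|\zeta|^{p/4-\sigma-n/2}\big)\,.
\end{equation}
Now $\pp^\alpha G_\zeta(0)$ is zero for odd $|\alpha|$, and is a constant multiple of $\gamma(\zeta)\zeta^{-|\alpha|/2}$ for even $|\alpha|$. By Lemma \ref{weight} only $|\alpha|\le3k/2$ contributes. So the $k$-th term of (\ref{main}) is $\gamma(\zeta)$ times a polynomial containing only powers $\zeta^j$ with $j\ge k/4$. Taking $p\geq4(J+1+\sigma)$ proves (\ref{expn}), and shows that $A_j^\theta$ receives contributions only from $k\le4j$.

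It remains to identify the coefficients. By (\ref{gauss}) and (\ref{X}), $X_kG_\zeta=(\dth-\pp_\zeta)^k(\chi G_\zeta)$. With $\tau=\omega\zeta$ and $\dth=\omega P$, it follows that $A_j^\theta(y)$ is the coefficient of $\tau^j$ in
\[
\sum_{k\le4j}\frac{\tau^{k+n/2}}{k!}\,(P-\pp_\tau)^k\sum_{l\ge0}\frac{(-1)^l}{4^l\,l!}\,Q^l\,\tau^{-l-n/2}\,\Big|_{z=0}\,.
\]
The sum over $l$ is effectively finite. In the binomial expansion, the term $P^{k-r}(-\pp_\tau)^r$ produces the power $\tau^{k-r-l}$. Setting $k-r=j+l$ gives
\[
A_j^\theta(y)=\sum_{l=0}^{3j}\frac{(-1)^l\,(P^{j+l}Q^l)(0)}{4^l\,l!\,(j+l)!}\;\sum_{r=0}^{3j-l}\binom{l+n/2+r-1}{r}\,.
\]
The inner sum telescopes by Pascal's rule, and (\ref{coef}) results.

Because $\nabla_\theta^2=g_\theta^{\mu\nu}(\pp_\mu\pp_\nu-\Gamma^\kappa_{\mu\nu}\pp_\kappa)$, the right hand side of (\ref{coef}) is a polynomial in the jets of $g^\theta$ and $V$ at $y$ and in the inverse metric at $y$. This polynomial depends only on $j$ and $n$. For $\theta=\pi/2$ the foliation plays no role in our arguments, which then apply to every Riemannian manifold, closed ones included. So on real data the polynomial is the standard $j$-th heat kernel coefficient. Any other expression for that coefficient, for instance in terms of curvature, is a rational function of the jets that agrees with (\ref{coef}) on an open set of real jets. The two therefore agree on all non-degenerate complex jets, in particular on those of $g^\theta$. \qed

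{\bf Remarks.}

(i) The asymptotic series of a function is unique. Thus (\ref{coef}) does not depend on the chart and defines a smooth function on $M$, with no gluing required.

(ii) For $\theta=\pi/2$, $V=0$, and normal coordinates, $Q$ is the squared distance from $y$, and (\ref{coef}) is the formula of \cite{Pol2}.

\section{The limit $\theta\to0^+$ and the Schr\"odinger group}\label{sec5}

\begin{theorem}\label{lim}
Suppose that $\cD_-$ is essentially self-adjoint on $C_c^\infty(M)$, with closure $H$. For every $\psi\in L^2(M)$,
\begin{equation}\label{strong}
e^{s\dth}\psi\to e^{-isH}\psi\,,\qquad e^{s\Delta_{\pi-\theta}}\psi\to e^{isH}\psi\qquad(\theta\to0^+)
\end{equation}
in norm, uniformly for $s$ in bounded subsets of $[0,\infty)$. Consequently, for every trace class $T$ and $s\ge0$,
\[
\tr[Te^{s\dth}]\to\tr[Te^{-isH}]\,,\qquad\tr[Te^{s\Delta_{\pi-\theta}}]\to\tr[Te^{isH}]\,.
\]
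\end{theorem}

{\it Proof.} All operators in (\ref{strong}) are contractions, so we may take $\psi\in D(H)$. Then $u(s)=e^{-isH}\psi$ is $C^1$ in $L^2(M)$, is continuous in the graph norm of $H$, and solves $u'+iHu=0$. Given $S,\varepsilon>0$, there is a polygonal path $v:[0,S]\to C_c^\infty(M)$ with
\begin{equation}\label{poly}
\sup_{[0,S]}\|u-v\|<\varepsilon\,,\qquad\int_0^S\!ds\,\|v'+i\cD_-v\|<\varepsilon\,.
\end{equation}
Indeed, linear interpolation of $u$ on a fine partition approximates $u$, $Hu$, and $u'$ uniformly, so it satisfies both inequalities with $H$ in place of $\cD_-$. They persist when the finitely many vertices are moved slightly in the graph norm. As $C_c^\infty(M)$ is a core for $H$, the vertices can be moved into $C_c^\infty(M)$.

Duhamel's formula for $v$ is
\[
v(s)-e^{s\dth}v(0)=\int_0^s\!ds'\,e^{(s-s')\dth}\,(v'-\dth v)(s')\,.
\]
Together with contractivity it gives
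\[
\sup_{s\in[0,S]}\|e^{s\dth}\psi-u(s)\|\le2\varepsilon+\int_0^S\!ds\,\|v'-\dth v\|\,.
\]
The path $v$ lies in a finite-dimensional space of test functions, on which $\dth\to-i\cD_-$ by (\ref{op}). The right hand side is thus below $3\varepsilon$ for small $\theta$. The second limit follows in the same way from $\Delta_{\pi-\theta}\to i\cD_-$.

For the traces, write $T=\sum_jt_j|\psi_j\rangle\langle\varphi_j|$ with unit vectors $\psi_j,\varphi_j$ and $\sum_j|t_j|<\infty$, and apply dominated convergence to $\sum_jt_j\ip{\varphi_j}{e^{s\dth}\psi_j}$ and to its counterpart for $\pi-\theta$. \qed

{\bf Remark.} For fixed $s$, the strong convergence can also be deduced from the weak-star convergence in \cite{BN}, because contractions that converge weakly to a unitary operator converge strongly.

\section{Conclusions}

The results (a) to (d) rest on little more than the inequality (\ref{coer}). It yields the semigroup and its contractivity, and at $\phi=0$ it expresses the ellipticity behind the smooth kernel. Contractivity then controls both the Taylor remainder in Section \ref{sec4} and the Duhamel integral in Section \ref{sec5}, which is why the behavior of $M$ at infinity never enters the expansion. The expansion of $K_\zeta^\theta(y,y')$ at fixed $y\ne y'$, raised as a question in \cite{BN}, is not addressed here.

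\appendix
\section{Interior regularity}\label{app}

The following is a special case of interior elliptic regularity. For completeness we include its proof by Nirenberg's difference quotients \cite{Nir}.

\begin{lemma}\label{reg}
$D(\dth^\sigma)\subset H^{2\sigma}_{\rm loc}(M)$ for all integers $\sigma\ge0$.
\end{lemma}

{\it Proof.} Since $D(\dth)\subset H^1_{\rm loc}$, by induction it suffices to show for $j\ge1$ that $u\in H^j_{\rm loc}$ and $\dth u\in H^{j-1}_{\rm loc}$ imply $u\in H^{j+1}_{\rm loc}$. We work in a chart, with Lebesgue measure. Let $v=\chi\pp^\alpha u$, where $\chi$ is a cutoff and $|\alpha|\le j-1$. Then $v\in H^1$ has compact support. The commutator $[\dth,\chi\pp^\alpha]$ has order at most $j$, so $f:=\pp_\mu(h^{\mu\nu}\pp_\nu v)$ lies in $L^2$. We must show that $v\in H^2$.

Let $D_\varepsilon$ be a difference quotient in a coordinate direction, $h_\varepsilon$ the corresponding translate of $h$, and $w=D_\varepsilon v$. Applying $D_\varepsilon$ to the definition of $f$ and pairing with $w$ gives
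\[
\int h_\varepsilon^{\mu\nu}\,\pp_\mu w^*\pp_\nu w=\int(D_{-\varepsilon}w)^*f-\int(D_\varepsilon h^{\mu\nu})\,\pp_\mu w^*\pp_\nu v\,.
\]
By (\ref{h}), $\re(h^{\mu\nu}\xi_\mu^*\xi_\nu)=\sin\theta\,g_+^{\mu\nu}\xi_\mu^*\xi_\nu$. Using also $\|D_{-\varepsilon}w\|\le\|\pp w\|$, we obtain $\|\pp w\|^2\le C(\|f\|+\|\pp v\|)\|\pp w\|$ for small $\varepsilon$. The difference quotients of $\pp v$ are thus bounded in $L^2$, and $v\in H^2$. \qed

\end{document}
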